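\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Deff}[The]{Definition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}

\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\proo}{\noindent{\bf Proof.} }
\newcommand{\ep}{\hfill$\square$\par\medskip}

\title{\bf The exact length of the Wadge hierarchy of\\ $\om$-context free languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine, in ZFC, the length of the Wadge hierarchy of Borel $\om$-context free languages. Consider the ordinals which are $\Sigma_2$-definable over $\LL_{\om_1}$. Let $\gamma^1_2$ be their supremum, $\zeta$ their order type, and $\eta$ the least ordinal which is not among them. The length is the Veblen ordinal $\vp_\zeta(1)$ if $\aleph^{\LL}_{\gamma^1_2}$ is uncountable, and it is $\eta$ otherwise. We also determine all the Borel ranks of $\om$-context free languages. They form a set of order type $\eta$ which has gaps below its supremum $\gamma^1_2$. This answers a question of Finkel.
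\end{abstract}

\noindent{\small{\bf Keywords:} $\om$-context free languages; Wadge hierarchy; Borel ranks; conciliating sets; effective analytic sets; Veblen functions; constructible sets.}

\section{Introduction}

Continuous reductions arrange the Borel $\om$-languages in a well ordered scale, the Wadge hierarchy. Every class of automata therefore has an ordinal attached to it, the length of the part of this scale that its languages occupy. For finite automata this ordinal is $\om^\om$, by the work of Wagner \cite{wag}. For deterministic pushdown automata Duparc showed that it is $\om^{(\om^2)}$ \cite{dupcf}. For non deterministic pushdown automata, which accept the $\om$-context free languages ($\om$-CFL), Finkel obtained the lower bound $\varepsilon_0$ in \cite{fin01}. He then proved in \cite{fin05} that the length exceeds $\varepsilon_\om$, and asked which Borel ranks and Wadge degrees occur.

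The strongest earlier result is a later theorem of Finkel \cite{fin06}: the $\om$-CFL have the same Wadge degrees as the effective analytic sets. By a theorem of Kechris, Marker and Sami \cite{kms}, the supremum of their Borel ranks is then an ordinal called $\gamma^1_2$, which is larger than every $\Delta^1_2$ ordinal. Carl, Schlicht and Welch \cite{csw} identified $\gamma^1_2$ with the supremum of the ordinals which are $\Sigma_2$-definable over the level $\LL_{\om_1}$ of the constructible hierarchy. These results give neither the length of the hierarchy nor the set of Borel ranks. In particular it was left open in \cite[Section 3]{fin06} whether every non null ordinal below $\gamma^1_2$ is a rank.

We settle both problems here. Let $\zeta$ be the order type of the set of ordinals which are $\Sigma_2$-definable over $\LL_{\om_1}$, and let $\eta$ be the least ordinal outside this set. Let $\vp$ be the binary Veblen function, so that $\varepsilon_\om=\vp_1(\om)$. We prove that the length of the Wadge hierarchy of Borel $\om$-CFL is exactly
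\[
\vp_\zeta(1)\ \text{ if }\aleph^{\LL}_{\gamma^1_2}\text{ is uncountable},\qquad\qquad
\eta\ \text{ if }\aleph^{\LL}_{\gamma^1_2}\text{ is countable}.
\]
Each case holds in some model of ZFC. Under $\mathbf V=\LL$ the length is $\vp_{\delta^1_3}(1)$, where $\delta^1_3$ is the least non $\Delta^1_3$ ordinal. For comparison, the hierarchy of all Borel sets has length $\vp_{\om_1}(1)$.

We also prove that a non null countable ordinal $\alpha$ is the Borel rank of an $\om$-CFL if and only if the codes of the ordinals smaller than $\alpha$ form a $\Sigma^1_2$ set. It follows that the ranks have order type $\eta$, and that the question of \cite{fin06} has a negative answer.

We rely on several earlier ideas. The arithmetic of degrees is due to Wadge \cite{wad} and Duparc \cite{dup,dup99}. The use of self-certifying codes for levels of $\LL$ to build $\Pi^1_1$ sets goes back to the work of Guaspari, Kechris and Sacks on thin $\Pi^1_1$ sets, see \cite{kec75}. The closest constructions of Borel $\Pi^1_1$ sets are those of \cite{kms,csw}. The forcing argument for the second case is essentially due to Stern \cite{ste}.

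Sections 2 and 3 contain the background on languages and hierarchies, and Section 4 studies the definable ordinals. In Section 5 we build a set of each Borel Wadge degree inside $\LL_{\om_1}$. The Borel ranks are determined in Section 6 and the length in Section 7.

\section{$\om$-Context Free Languages}

For a set $X$ we write $X^\star$ for the set of finite words over $X$, $X^\om$ for the set of infinite words $x=x(0)x(1)\ldots$, and $X^{\leq\om}$ for their union. The complement of a set $A$ of words is denoted $A^-$. A fixed recursive pairing function cuts every infinite word into an infinite sequence of infinite words, its {\it columns}.

An {\it $\om$-context free language} is a subset of $X^\om$, with $X$ finite, accepted by a non deterministic pushdown automaton with a B\"uchi condition. Such a language belongs to the (lightface) class $\Sigma^1_1$ of effective analytic sets, see \cite{sta}. In auxiliary constructions an {\it alphabet} may be any non empty countable set.

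\section{Borel and Wadge Hierarchies}

Our references are \cite{kec,mos} for descriptive set theory and \cite{bar,jech} for set theory. The space $X^\om$ carries the product of the discrete topologies. The {\it Borel rank} of a Borel set is the least $\alpha\geq1$ such that it belongs to $\bS^0_\alpha\cup\bP^0_\alpha$.

For $A\subseteq X^\om$ and $B\subseteq Y^\om$ we write $A\leq_W B$ if $A=f^{-1}(B)$ for some continuous $f$. The relations $<_W$ and $\equiv_W$ are derived from $\leq_W$ as usual, and $A$ is {\it self dual} if $A\equiv_W A^-$. Up to $\equiv_W$ and complementation, the Borel sets are well ordered by $\leq_W$. A self dual Borel subset of $2^\om$ is equivalent to the disjoint sum $B\oplus B^-$ for some non self dual $B$, and it comes immediately after $B$. The {\it degree} of a non self dual Borel set $A$ is $1$ if $A$ or $A^-$ is empty, and otherwise it is
\[
d_w(A)=\sup\{d_w(B)+1\mid B\text{ non self dual and }B<_W A\}.
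\]

\begin{Deff}
The length $\Lambda$ of the Wadge hierarchy of $\om$-context free languages is the order type of the Borel $\om$-CFL under $\leq_W$, up to $\equiv_W$ and complementation.
\end{Deff}

The next theorem is the only fact about automata that we need.

\begin{The}[Finkel \cite{fin06}]\label{finkel}
Every $\Sigma^1_1$ subset of $2^\om$ is Wadge equivalent to an $\om$-language accepted by a real time one counter B\"uchi automaton, hence to an $\om$-CFL.
\end{The}

So $\Lambda$ and the set of Borel ranks can be computed from the Borel $\Pi^1_1$ subsets of $2^\om$. We list the $\Pi^1_1$ sets as $P_e$, $e\in\om$, where $x\in P_e$ iff a tree computed from $(e,x)$ is well founded. Let $P_e^\nu$ be the set of those $x$ for which this tree has rank $<\nu$. It is Borel for $\nu<\om_1$. Three classical facts will be used.
\begin{itemize}
\item {\it Boundedness.} If $P_e$ is $\Sigma^1_1(w)$, then $P_e=P_e^\nu$ for some $\nu$ recursive in $w$.
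\item {\it The Spector--Gandy theorem.} For a $\Sigma_1$ formula $\theta$, the set of reals $z$ such that $\theta(z)$ holds in the least admissible set containing $z$ is $\Pi^1_1$.
\item {\it Louveau's theorem} \cite{lou}. Let $\beta\geq1$ be recursive in $w$. If one $\Sigma^1_1(w)$ set is separated from another by a $\bS^0_\beta$ set, then it is so separated by a set with a $\bS^0_\beta$-code in $\Delta^1_1(w)$. The same holds for $\bP^0_\beta$.
\end{itemize}

We need Borel codes which do not refer to enumerations of countable sets. A {\it code over $X$} is either an {\it atom}, denoting a set $\{x\in X^\om\mid x(n)=a\}$, or a (tagged) set $u$ of previously formed codes, denoting
\[
[u]=X^\om-\bigcup_{v\in u}[v].
\]
The {\it height} of a code is its rank in this inductive definition. Hereditarily countable codes denote Borel sets. By induction, a $\bP^0_\alpha$ set has such a code of height $\leq1+\alpha$, and so a $\bS^0_\alpha$ set has one of height $\leq 1+\alpha+1$.

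\section{Definable Ordinals}

Put $M=\LL_{\om_1}$, where $\om_1$ is the true first uncountable ordinal. It is regular in $\LL$, so $M$ satisfies the theory $\mathrm{ZF}^-$ (ZF with collection and without the power set axiom). Unless we say otherwise, $\Sigma_n$ means $\Sigma_n$-definable over $M$ without parameters. These classes are closed under bounded quantifiers.

\begin{Lem}\label{transfer}
If a property of hereditarily countable sets is $\Sigma^1_2$ in the reals coding these sets, then its restriction to $M$ is $\Sigma_1$.
\end{Lem}

\proo The property is expressed in the universe by a $\Sigma_1$ formula $\theta$. We claim that, for $a\in M$, $\theta(a)$ holds iff there are $\om\leq\nu<s<\om_1$ such that $a\in\LL_\nu$, $\LL_s\models\mathrm{ZF}^-$, and some condition of $\Col(\om,\nu)$ forces $\theta(\check a)$ over $\LL_s$.

This is sufficient, because generic filters over $\LL_s$ exist. Conversely, assume $\theta(a)$ and take an infinite $\nu<\om_1$ with $a\in \LL_\nu$. Let $g$ be $\Col(\om,\nu)$-generic over $\mathbf V$. Then $a$ is coded by a real of $\LL[g]$, so $\LL[g]\models\theta(a)$ by Shoenfield's theorem. Hence some condition forces $\theta(\check a)$ over $\LL_{(\nu^+)^\LL}$. Collapsing an elementary hull of $\LL_\nu\cup\{\nu\}$ gives $\LL_s$. \ep

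Thus ``$P_e=P_e^\nu$'' is $\Pi_1$, and ``$P_e^\nu$ has Borel rank $\leq\alpha$'' is $\Sigma_1$. Wadge reducibility between sets of the form $P_e^\nu$, $[u]$ with $u\in M$, or their complements, is also $\Sigma_1$.

\begin{Deff}
$H$ is the set of all $a\in M$ such that $\{a\}$ is $\Sigma_2$. We put
\[
\gamma=\sup(H\cap\om_1),\qquad \zeta=\otp(H\cap\om_1),\qquad \eta=\min(\om_1-H).
\]
\end{Deff}

The equality $\gamma=\gamma^1_2$ is part of \cite[Theorem 1.1]{csw}.

\begin{Lem}\label{hull}
\begin{enumerate}
\item[(a)] Every non empty class which is $\Sigma_2$ with parameters in $H$ meets $H$.
\item[(b)] If $a\in H$, and $b\subseteq a$ is $\Sigma_1$ with parameters in $H$, then $b\in H$.
\item[(c)] $H\cap\om_1^\LL=\eta<\om_1^\LL$.
\end{enumerate}
\end{Lem}

\proo (a) The parameters can be replaced by their definitions. Let the class be $\{a\mid\exists w\,\psi(a,w)\}$ with $\psi$ in $\Pi_1$. The $<_\LL$-least pair satisfying $\psi$ is defined by $\psi$ together with the $\Sigma_1$ statement that all earlier pairs fail.

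(b) We have $b\in M$ by separation. Let $\theta$ define $b$. Then $b$ is the only subset of $a$ such that all its members satisfy $\theta$ and all other members of $a$ satisfy $\neg\theta$. This is a $\Sigma_2$ condition.

(c) If $0<\beta\in H\cap\om_1^\LL$, then by (a) $H$ contains a map from $\om$ onto $\beta$, so $\beta\subseteq H$. Moreover $H$ is countable in $\LL$. \ep

In particular $\eta=\zeta=\gamma$ if $\om_1^\LL=\om_1$. Otherwise $H$ contains an uncountable cardinal of $\LL$, by (a), and $\eta<\zeta<\om_1^\LL<\gamma$.

\begin{Deff}
$S$ is the set of ordinals $\alpha<\om_1$ such that $\{\beta\mid\beta<\alpha\}$ is $\Sigma_1$.
\end{Deff}

A $\Sigma_1$ set of ordinals is $\Sigma^1_2$ in the codes. So by Lemma \ref{transfer}, $\alpha\in S$ iff the codes of the ordinals below $\alpha$ form a $\Sigma^1_2$ set. Note that $S$ is closed under successor, since $\beta\leq\alpha$ iff every $\beta'<\beta$ is smaller than $\alpha$.

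\begin{Lem}\label{clock}
\begin{enumerate}
\item[(a)] $S$ is a cofinal subset of $H\cap\om_1$.
\item[(b)] For every $a\in H$ there are a non null $\nu\in S$ and a partial $\Sigma_1$ function $F$ with $F(\nu)=a$.
\item[(c)] $S$ has order type $\eta$, and some ordinal below $\gamma$ is not in $S$.
\end{enumerate}
\end{Lem}

\proo (a) An element of $S$ is the least ordinal at which some $\Sigma_1$ formula fails, so it is in $H$. Now let $a\in H$ be defined by $\exists w\forall v\,\psi(a,w,v)$, with $\psi$ bounded. Call $v$ a {\it counterexample} to a pair $(a',w)$ if $\neg\psi(a',w,v)$. Let $\mu$ be least such that $\LL_\mu$ contains a pair with no counterexample. Then $\beta<\mu$ iff every pair in $\LL_\beta$ has a counterexample. So $\mu\in S$, and $a\in\LL_\mu$.

(b) Keep this notation. Let $F(\beta)$ be the first coordinate of the $<_\LL$-least pair in $\LL_\beta$ which has no counterexample in $\LL_\beta$. Let $p\in H$ be the least pair with no counterexample at all. By Lemma \ref{hull}(a) there is $\mu\in H$ such that $\LL_\mu$ contains $p$ and a counterexample to each earlier pair. Then $F(\nu)=a$ for all $\nu\geq\mu$, and (a) provides such a $\nu$ in $S$.

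(c) Enumerate the $\Sigma_1$ formulas as $\theta_e$, and let $\sigma_e\leq\om_1$ be the largest initial segment of $\om_1$ on which $\theta_e$ holds. Then $S$ is the set of countable $\sigma_e$. The relation $\beta<\sigma_e$ is $\Sigma_1$ in $(e,\beta)$. Hence $S$ is $\Sigma_2$, and so is its complement:
\[
\mu\notin S\iff\forall e\in\om\ \bigl[\mu<\sigma_e\ \text{ or }\ \exists\beta<\mu\ \neg(\beta<\sigma_e)\bigr].
\]
As $S$ is countable, Lemma \ref{hull}(a) gives an ordinal in $H-S$.

For an ordinal $\mu\in H$, the set $\{(e,\beta)\mid\beta<\min(\mu,\sigma_e)\}$ is in $H$ by Lemma \ref{hull}(b). So $S\cap\mu$ is in $H$ and is countable in $\LL$. Its order type is then below $\eta$, and thus $\otp(S)\leq\eta$. Suppose that $\tau=\otp(S)<\eta$. Then $\tau\in H$. The increasing enumeration of $S$ belongs to $M$, so by Lemma \ref{hull}(a) some increasing map from $\tau$ into $S$ belongs to $H$. Its range is bounded by an element of $H$, hence by an element of $S$. This gives $\otp(S)>\tau$, a contradiction. \ep

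\section{Operations on Conciliating Sets}

In this section we obtain a version of Duparc's normal form \cite{dup,dup99} which can be computed in $M$. Some care is needed, because a countable ordinal may be uncountable in $M$.

\subsection{Sum and Supremum}

A {\it conciliating set} over $X$ is a set $A\subseteq X^{\leq\om}$. For a new letter $d$, let $x(/d)$ be the word $x$ with all letters $d$ deleted, and let
\[
A^d=\{x\in(X\cup\{d\})^\om\mid x(/d)\in A\}.
\]
We only consider sets $A$ for which $A^d$ is Borel. Then $A^d$ is non self dual, and we put $d_c(A)=d_w(A^d)$. Every non self dual Borel set is equivalent to some $A^d$. We write $w|X$ for the word obtained from $w$ by deleting the letters outside $X$. When alphabets are combined below, they are first made disjoint by tagging.

Let $A$ and $B$ be conciliating sets over $X$ and $Y$. The {\it sum} $B+A$ has alphabet $X\cup Y\cup\{+,-\}$. A word $w$ with no sign belongs to it iff $w|X\in A$. Otherwise let $w'$ be the part of $w$ after its first sign. If that sign is $+$, then $w\in B+A$ iff $w'|Y\in B$. If it is $-$, then $w\in B+A$ iff $w'|Y\notin B$.

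Let $A_i$ be a conciliating set over $X_i$, for $i$ in a countable set $I$. The {\it supremum} $\sup_{i\in I}A_i$ has alphabet $I\cup\bigcup_iX_i$. It consists of the words $i.w$ with $i\in I$ and $w|X_i\in A_i$.

Up to equivalence these are Duparc's operations.

\begin{The}[Duparc \cite{dup}; see also {\cite[Section 4]{fin05}}]\label{sum}
We have $d_c(B+A)=d_c(B)+d_c(A)$. If $I\neq\emptyset$ and the degrees $d_c(A_i)$ have no maximum, then $d_c(\sup_iA_i)=\sup_id_c(A_i)$.
\end{The}

\subsection{Operation of Expansion}

Recall that $\vp_0(\beta)=\om^\beta$, and that for $\alpha>0$ the function $\vp_\alpha$ enumerates the common fixed points of the earlier functions. Put $\Theta=\vp_{\om_1}(1)$.

The {\it $\rho$-expansion} of a set $B$ is the class of all sets $f^{-1}(B)$, where $f$ is a $\bS^0_{1+\rho}$-measurable function on a space $X^\om$. For $\alpha<\om_1$, let $E_\alpha$ consist of $1$ and of the values of $\vp_\alpha$ below $\Theta$ which have cofinality $\om_1$, with $\om_1$ itself left out when $\alpha>0$. Let $\vartheta_\alpha$ be the increasing enumeration of $E_\alpha$, with indices starting at $1$. Explicitly, let $\xi=\tau+n\geq2$, where $\tau$ is zero or a limit and $n$ is finite. Then
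\begin{equation}\label{theta}
\vartheta_\alpha(\xi)=\vp_\alpha(\om_1\cdot\xi^*),\qquad
\xi^*=\begin{cases}
\xi-1&\text{if }\tau=0\text{ and }\alpha=0,\\
\xi+1&\text{if }\tau\text{ has cofinality }\om,\\
\xi&\text{otherwise.}
\end{cases}
\end{equation}

\begin{The}[Wadge \cite{wad}; see also \cite{al,dup,dup99}]\label{wadge}
The degrees of the non self dual Borel sets are the non null ordinals below $\Theta$. The $\om^\alpha$-expansion of a set of degree $\xi$ is the Wadge class of a non self dual set of degree $\vartheta_\alpha(\xi)$.
\end{The}

Numberings of the degrees vary in the literature, so we indicate how to check this form of the theorem. A class has {\it level} $\geq\rho$ if it is closed under gluing along countable $\bD^0_{1+\rho}$ partitions. The $\rho$-expansion is an order isomorphism from the non self dual classes onto those of level $\geq\rho$, its $n$-th iterate is the $\rho\cdot n$-expansion, and every class has an exact level \cite{cmm}. So one has to see that $E_\alpha$ is the set of degrees of level $\geq\om^\alpha$.

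If $\xi\notin E_0$, then $\xi$ is a sum or a countable supremum of smaller ordinals. By Theorem \ref{sum}, a set of degree $\xi$ and its complement are both glued from simpler sets along a $\bD^0_2$ partition, so the level is $0$. On the other hand, by \cite{km} the non self dual classes are generated from the trivial ones by expansions and one further operation. This operation produces from $A,B_0,B_1,\ldots$ a set above all of them, of degree at most $\sup_nd_w(B_n)+1+d_w(A)$. It cannot reach a degree in $E_0$ from smaller ones, so these degrees have level $\geq1$. Finally, for $\alpha>0$, the degree $\xi$ has level $\geq\om^\alpha$ iff it is in the range of all iterates of each $\vartheta_\beta$ with $\beta<\alpha$, that is, iff it is fixed by these functions. By (\ref{theta}) this means $\xi\in E_\alpha$.

We now realize expansions by an operation which involves no choice of enumerations or of cofinal sequences. It is a variant of the universal conciliatory functions of Kihara and Montalb\'an \cite{km}.

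\begin{Lem}\label{complete}
There are $\bP^0_\beta$-complete sets $U_\beta\subseteq2^\om$, $1\leq\beta<\om_1$, with $U_1=\{0^\om\}$, such that a code for $U_\beta$ is a $\Sigma_1$ function of $\beta$.
\end{Lem}

\proo Let $U_{\beta+1}$ be the set of words with no column in $U_\beta$.

For a limit $\lambda$, view the trees on $\om$ as elements of $2^\om$. In a well founded tree, call a node {\it true} if none of its children is true. Let $Q_\lambda$ be the set of well founded trees of rank $<\lambda$ with a true root. The set of trees of rank $\leq\beta$ whose root has a given truth value is defined from the earlier such sets by their unions and by finitely many quantifiers over the children of the root. By induction its Borel rank is $<\beta+\om$. So $Q_\lambda\in\bS^0_\lambda$.

Every set of Borel rank $<\lambda$ reduces to $Q_\lambda$. Indeed, unfold a countable code of height $<\lambda$ into a tree and, given $x$, add one child to each atom which is false at $x$. Hence the set $U_\lambda$ of words with no column in $Q_\lambda$ is $\bP^0_\lambda$-complete. These definitions give the codes by an absolute recursion. \ep

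Let $A\subseteq X^{\leq\om}$, $\alpha<\om_1$ and $\rho=1+\om^\alpha$. Consider the alphabet
\[
Y=\{0,1\}\cup\{(a,\beta)\mid a\in X,\ 1\leq\beta<\rho\}.
\]
Given $w\in Y^{\leq\om}$, append $0^\om$ to it if it is finite, and cut the result into columns. Put $G(w)(k)=a$ if column $k$ is a letter $(a,\beta)$ followed by a word of $U_\beta$. If there is no such $a$, put $G(w)(k)=d$. We define $\Exp_\alpha(A)=G^{-1}(A^d)\subseteq Y^{\leq\om}$.

\begin{Lem}\label{exp}
$\Exp_\alpha(A)^d$ is complete for the $\om^\alpha$-expansion of $A^d$. Hence $d_c(\Exp_\alpha(A))=\vartheta_\alpha(d_c(A))$.
\end{Lem}

\proo We first check that $x\mapsto G(x(/d))$ is $\bS^0_\rho$-measurable. The condition that a given letter of the padded word is $b$ is open in $x$ if $b\neq0$, and closed if $b=0$. If $\alpha=0$, only $U_1=\{0^\om\}$ is used, so each value of $G(x(/d))(k)$ is taken on a Boolean combination of open sets. If $\alpha>0$, each value is taken on a countable union of sets of Borel rank $<\rho$, one for each possible first letter of column $k$.

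Now let $f$ be a $\bS^0_\rho$-measurable function into $(X\cup\{d\})^\om$. In a zero-dimensional space, a $\bS^0_\rho$ set is a countable disjoint union of sets in $\bigcup_{\beta<\rho}\bP^0_\beta$ \cite[Section 22]{kec}. So for each $n$ the domain of $f$ has a partition into sets $C_{n,j}$, $j\in\om$, of this class, on each of which $f(x)(n)$ is constant. List the non empty words over $\om$ as $t_0,t_1,\ldots$, each one after its prefixes, and put $C_k=\bigcap_{n<|t_k|}C_{n,t_k(n)}$.

We define a continuous function $h$ column by column. Suppose that $C_k\neq\emptyset$ and that $f(x)(|t_k|-1)$ has the value $a\neq d$ on $C_k$. Choose $\beta<\rho$ and a continuous reduction $h_k$ of $C_k$ to $U_\beta$, and let column $k$ of $h(x)$ be $(a,\beta).h_k(x)$. Let the other columns be $0^\om$. The words $t_k$ with $x\in C_k$ are the non empty prefixes of one infinite word, and they are listed in increasing order. Thus $G(h(x))(/d)=f(x)(/d)$, and $h$ reduces $f^{-1}(A^d)$ to $\Exp_\alpha(A)^d$. \ep

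\subsection{A Definable Normal Form}

Call $\delta$ {\it critical} if $\vp_\delta(0)=\delta$. The ordinal $\om_1$ is critical, and so are unboundedly many countable ordinals. If $\delta$ is critical and $\delta<\xi<\vp_\delta(1)$, then $\xi$ has exactly one representation of one of the forms
\begin{itemize}
\item $\xi=\xi_1+\cdots+\xi_n$, where $n\geq2$ and $\xi_1\geq\cdots\geq\xi_n$ are powers of $\om$;
\item $\xi=\vp_\alpha(\beta)$, where $\alpha<\delta<\beta<\xi$.
\end{itemize}
Iterating, we write each $\xi<\vp_\delta(1)$ as a finite {\it $\delta$-term}. It is built from a symbol for $\delta$ and from ordinals below $\delta$, its {\it parameters}, among which we count the subscripts $\alpha$. The usual rules for recognizing and comparing terms do not depend on $\delta$. They only ask how the parameters are ordered and which of them are powers of $\om$, see \cite{sch}.

A {\it term} is an $\om_1$-term. Terms belong to $M$. Comparison, cofinality, sum, product, exponentiation and the functions $\vp_\alpha$ are computed on terms by $\Sigma_1$ functions. Let $D$ be the set of ordinals $\xi<\Theta$ whose term is in $H$, that is, whose parameters are all in $H$.

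\begin{Lem}\label{collapse}
$D$ has order type $\vp_\zeta(1)$. The ordinals $\vp_\nu(\om_1+1)$, $\nu\in S$, are cofinal in $D$.
\end{Lem}

\proo The set $H\cap\om_1$ is closed under $+$ and $\vp$, and $H\prec_{\Sigma_1}M$ by Lemma \ref{hull}(a). So the transitive collapse of $H$ preserves these operations, and $\zeta$ is critical. Collapsing the parameters is then an order isomorphism from the terms in $H$ onto the $\zeta$-terms. If all parameters of $\xi$ are below $\nu$, then $\xi<\vp_\nu(\om_1+1)$. So the second claim follows from Lemma \ref{clock}(a). \ep

\begin{Pro}\label{normal}
For $1\leq\xi<\Theta$ there is a conciliating set $\Omega(\xi)$ of degree $\xi$ such that its alphabet and a code for $\Omega(\xi)^d$ are $\Sigma_1$ functions of the term of $\xi$.
\end{Pro}

\proo For a countable critical $\delta$, let $C(\delta)$ be the set of ordinals below $\Theta$ whose parameters are all below $\delta$. It is countable, and it is closed under $+$ and under $\vp_\alpha$ for $\alpha<\delta$.

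If $\xi\in C(\delta)$ has cofinality $\om$, then $C(\delta)\cap\xi$ is cofinal in $\xi$. We check this by induction. It is clear for $\xi<\delta$. For a sum, use the last summand. For $\xi=\vp_\alpha(\beta)$ with $\beta$ a limit, use the continuity of $\vp_\alpha$. Finally $\vp_\alpha(\beta+1)$ is the least ordinal above $\vp_\alpha(\beta)$ closed under $+$ and the $\vp_{\alpha'}$ with $\alpha'<\alpha$, so in this case we use the closure properties of $C(\delta)$.

Put $\Omega(1)=\emptyset$. For $\xi>1$, let $\delta$ be the least critical ordinal with $\xi\in C(\delta)$.
\begin{enumerate}
\item[a)] If $\xi$ is not a power of $\om$, write $\xi=\xi_1+\xi_2$, where $\xi_2$ is the last power of $\om$ in its Cantor normal form. Put $\Omega(\xi)=\Omega(\xi_1)+\Omega(\xi_2)$.
\item[b)] If $\xi$ is a power of $\om$ of cofinality $\om$, let $\Omega(\xi)$ be the supremum of the sets $\Omega(\xi')$ with $\xi'\in C(\delta)$ and $1\leq\xi'<\xi$, indexed by their terms.
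\item[c)] If $\xi=\om_1$, put $\Omega(\xi)=\Exp_0(\Omega(2))$.
\item[d)] Otherwise $\xi=\vp_\alpha(\beta)$, where $\om_1<\beta<\xi$ and $\beta$ has cofinality $\om_1$. Then $\beta=\om_1\cdot\beta'$, where $\beta'\geq2$ is in $C(\delta)$ and does not have cofinality $\om$. Formula (\ref{theta}) gives $\xi'<\xi$ in $C(\delta)$ with $\vartheta_\alpha(\xi')=\xi$. Put $\Omega(\xi)=\Exp_\alpha(\Omega(\xi'))$.
\end{enumerate}
By Theorem \ref{sum} and Lemma \ref{exp}, $d_c(\Omega(\xi))=\xi$.

The definition of each operation turns codes for its arguments into a code for its value. It does so by substitutions for atoms and by Boolean combinations indexed by integers, letters and the given ordinals. These transformations are absolute. The recursion up to $\xi$ takes place on the terms of $C(\delta)$, which form a well ordered set belonging to $M$. So it can be carried out in $M$, and it defines a $\Sigma_1$ function. \ep

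\section{Borel Ranks of $\om$-Context Free Languages}

\subsection{Coding a Family of Borel Sets}

We are going to put a $\Sigma_1$ family of Borel sets inside one $\Pi^1_1$ set. Each input will come with a copy of a level of $\LL$ which certifies that a given set belongs to the family. To keep the Borel rank low, the elements of this level are labelled by sets of small rank. As usual $V_\lambda$ denotes the collection of sets of rank $<\lambda$.

\begin{Deff}
Let $\lambda$ and $s$ be countable limit ordinals. We say that $s$ is $\lambda$-good if $\LL_{s+\om}$ contains an injection from $\LL_s$ into $V_\lambda$.
\end{Deff}

\begin{Lem}\label{good}
Let $Y\in M$ be transitive, with $\om\subseteq Y\subseteq V_\lambda$, and let $\chi$ be a sentence with parameters in $Y\cup\{Y\}$. If $s<\om_1$ is the least limit ordinal such that $Y\in\LL_s$ and $\LL_s\models\chi$, then $s$ is $\lambda$-good.
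\end{Lem}

\proo The elements of $\LL_s$ definable from parameters in $Y\cup\{Y\}$ form an elementary substructure. Its collapse fixes the parameters, so by condensation and minimality it is $\LL_s$ itself. Hence every element of $\LL_s$ is so definable. Send each element to its $<_\LL$-least definition, an element of $\om\times Y^\star\subseteq V_\lambda$. This map is in $\LL_{s+\om}$, because the satisfaction relation of $\LL_s$ is. \ep

Let a $\Sigma_1$ formula $\theta$ define a function $i\mapsto(\lambda_i,X_i,u_i)$ on a countable set $I\subseteq M$, where $\lambda_i$ is a limit ordinal and $u_i$ is a code over the alphabet $X_i$. Call $i$ {\it active} if for some $\lambda_i$-good $s$ the level $\LL_s$ contains $i,\lambda_i,X_i,u_i$ and satisfies $\theta(i,\lambda_i,X_i,u_i)$.

\begin{Lem}\label{coding}
There are pairwise disjoint sets $Z_i\subseteq2^\om$ and maps $p_i:Z_i\to X_i^\om$, for active $i$, with the following properties.
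\begin{enumerate}
\item[(a)] $Z_i\in\bP^0_{\lambda_i+1}$, and $p_i$ is $\bS^0_{\lambda_i}$-measurable on $Z_i$. If $X_i=\{0,1\}$, then $p_i$ is continuous.
\item[(b)] The set $P=\bigcup_ip_i^{-1}([u_i])$ is $\Pi^1_1$.
\item[(c)] $[u_i]\leq_W P$ for every active $i$.
\end{enumerate}
\end{Lem}

\proo A non empty well founded tree on $\om$ {\it represents} the set of the sets represented by its immediate subtrees. For a hereditarily countable set $a$, let $\Rep(a)$ be the non empty set of trees representing $a$. A tree is in $\Rep(a)$ iff each immediate subtree is in some $\Rep(b)$ with $b\in a$, and each such $\Rep(b)$ contains an immediate subtree. By induction, $\Rep(a)\in\bP^0_{2\cdot\beta+2}$ if $a$ has rank $\beta$. So $\Rep(a)$ has Borel rank $<\lambda$ whenever $\lambda$ is a limit and $a\in V_\lambda$.

Consider the tuples $z=(R,(T_n)_{n\in\om},m,y)$, where $R\subseteq\om\times\om$, the $T_n$ are trees on $\om$, $m\in\om$ and $y\in\om^\om$. We identify their space, by a recursive homeomorphism, with a $\Pi^0_2$ subset of $2^\om$.

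Let $i$ be active. Let $s$ be the least witness to this, and let $f$ be the $<_\LL$-least injection showing that $s$ is $\lambda_i$-good. Put $z$ in $Z_i$ iff there is an isomorphism $\pi:(\om,R)\to(\LL_s,\in)$ such that
\[
\pi(0)=0,\quad\pi(1)=1,\quad\pi(m)=i,\quad\pi\circ y\in X_i^\om,\quad T_n\in\Rep(f(\pi(n)))\text{ for all }n.
\]
Put $p_i(z)=\pi\circ y$. The tuple $z$ determines $\pi$ and hence $i$, so the sets $Z_i$ are disjoint.

(a) For $n\in\om$ and $a\in\LL_s$, let $K(n,a)$ be the condition $T_n\in\Rep(f(a))$. Its Borel rank is $<\lambda_i$, and for each $n$ it holds for at most one $a$. Then $z\in Z_i$ iff
\begin{itemize}
\item for each $n$ some $a$ satisfies $K(n,a)$, and for each $a$ exactly one $n$ does;
\item whenever $K(n,a)$ and $K(n',a')$ hold, we have $nRn'$ iff $a\in a'$;
\item $K(0,0)$, $K(1,1)$ and $K(m,i)$ hold, and for each $k$ some $a\in X_i$ satisfies $K(y(k),a)$.
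\end{itemize}
This is a countable intersection of $\bS^0_{\lambda_i}$ conditions. On $Z_i$ we have $p_i(z)(k)=a$ iff $K(y(k),a)$. If $X_i=\{0,1\}$, then $p_i(z)=y$.

(b) A tuple $z$ is in $P$ iff there are $s,i,\lambda,X,u,f,\pi$ such that:
\begin{itemize}
\item $s$ is the least $\lambda$-good ordinal such that $\LL_s$ contains $i,\lambda,X,u$ and satisfies $\theta(i,\lambda,X,u)$;
\item $f$ and $\pi$ are as above, and $\pi\circ y\in[u]$.
\end{itemize}
Here we use that $\theta$ is upward absolute from $\LL_s$ to $M$. A well founded relation which belongs to an admissible set has its collapse in that set. So if $z\in P$, the least admissible set containing $z$ contains $\pi$ and $s$, hence also $\LL_{s+\om}$ and the other witnesses. The minimality of $s$ and $f$ is decided from $\LL_{s+\om}$. The remaining conditions are verified by absolute recursions on the trees $T_n$ and on $u$. Thus $z\in P$ is expressed by one $\Sigma_1$ formula over this admissible set, and the Spector--Gandy theorem applies.

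(c) Fix $R$, $(T_n)$, $m$ and $\pi$ as in the definition of $Z_i$. The map $x\mapsto(R,(T_n),m,\pi^{-1}\circ x)$ is a continuous reduction. \ep

\subsection{The Set of Borel Ranks}

\begin{The}\label{ranks}
A non null countable ordinal $\alpha$ is the Borel rank of an $\om$-context free language if and only if $\alpha\in S$, that is, if and only if the codes of the ordinals below $\alpha$ form a $\Sigma^1_2$ set.
\end{The}

\proo By Theorem \ref{finkel} we may work with $\Pi^1_1$ sets.

Let $P_e$ be Borel of rank $\alpha$. By boundedness $P_e=P_e^\nu$ for some countable $\nu$. So for $\beta\geq1$, we have $\beta<\alpha$ iff there is $\nu<\om_1$ such that no set in $\bS^0_\beta\cup\bP^0_\beta$ separates $P_e^\nu$ from $P_e^-$. Let $w$ code $\beta$ and $\nu$. The two sets are $\Sigma^1_1(w)$, so by Louveau's theorem it suffices to consider separating sets with codes in $\Delta^1_1(w)$. Being a code for a separating set of the given class is a $\Pi^1_1$ condition, and $\Pi^1_1$ is closed under existential quantification over $\Delta^1_1(w)$. Non separability is therefore $\Sigma^1_1$ in $w$. Lemma \ref{transfer} gives $\alpha\in S$.

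Conversely let $\alpha\in S$. The ranks $\leq\om$ are known to occur \cite{fin05}, so assume $\alpha>\om$. Let $I=\{\beta\mid\om\leq\beta<\alpha\}$. For $\beta\in I$, let $\lambda_\beta$ be the largest limit ordinal $\leq\beta$, let $X_\beta=\{0,1\}$, and let $u_\beta$ be the code for $U_{\beta+1}$ from Lemma \ref{complete}. This function is defined by a $\Sigma_1$ formula $\theta$.

Every $\beta=\lambda_\beta+n$ in $I$ is active. To see this, apply Lemma \ref{good} to $Y=\lambda_\beta$ and the sentence $\exists\lambda,X,u\ \theta(Y+n,\lambda,X,u)$. Lemma \ref{coding} now gives a $\Pi^1_1$ set $P=\bigcup_{\beta\in I}N_\beta$, where $N_\beta=p_\beta^{-1}(U_{\beta+1})$ is in $\bP^0_{\beta+1}$ and $U_{\beta+1}\leq_W P$. The reductions show that $P$ has rank at least $\alpha$.

If $\alpha$ is a limit, then $P\in\bS^0_\alpha$. Otherwise $\alpha=\lambda+n$, with $\lambda$ a limit and $n\geq1$. The union of the $N_\beta$ with $\beta<\lambda$ is in $\bS^0_\lambda$, and the $n$ remaining sets are in $\bP^0_\alpha$. So $P\in\bP^0_\alpha$. \ep

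For example, $\om_1^\LL$ is the Borel rank of an $\om$-CFL whenever it is countable. Since $0\in S$, Lemma \ref{clock}(c) gives the answer to the question of \cite{fin06}.

\begin{Cor}\label{gaps}
The Borel ranks of $\om$-context free languages form a set of order type $\eta$. Some non null ordinal below $\gamma^1_2$ is not the Borel rank of any $\om$-CFL, nor of any $\Sigma^1_1$ or $\Pi^1_1$ set.
\end{Cor}

\section{Wadge Hierarchy of $\om$-Context Free Languages}

\begin{The}\label{main}
The length of the Wadge hierarchy of Borel $\om$-context free languages is
\[
\Lambda=\begin{cases}
\vp_\zeta(1)&\text{if }\aleph^\LL_\gamma\text{ is uncountable},\\
\eta&\text{if }\aleph^\LL_\gamma\text{ is countable}.
\end{cases}
\]
\end{The}

The theorem follows from Propositions \ref{upper}, \ref{lower} and \ref{second}.

\subsection{A General Upper Bound}

\begin{Pro}\label{upper}
$\Lambda\leq\vp_\zeta(1)$.
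\end{Pro}

\proo Let $P_e$ be Borel. There is a unique $\xi$ such that $P_e$ is equivalent to $B$, $B^-$ or $B\oplus B^-$, where $B=\Omega(\xi)^d$. The term of $\xi$ is characterized by the statement that, for some $\nu$, $P_e=P_e^\nu$ and $P_e^\nu$ is equivalent to one of these three sets. By Lemma \ref{transfer} and Proposition \ref{normal} this statement is $\Sigma_2$. So $\xi\in D$. Each $\xi$ accounts for at most two consecutive positions in the hierarchy. By Lemma \ref{collapse}, $\Lambda\leq2\cdot\vp_\zeta(1)=\vp_\zeta(1)$. \ep

\subsection{The First Case}

We cannot expect every degree in $D$ to occur, since Corollary \ref{gaps} already excludes some of them. Lemma \ref{clock}(b) lets us guess an element of $D$, but a wrong guess may be too large, and a set placed in the family of Lemma \ref{coding} cannot be withdrawn. We therefore record the time of each guess in a more significant position of a Cantor normal form. Every wrong guess then gives a smaller degree than the right one.

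\begin{Pro}\label{lower}
If $\aleph^\LL_\gamma$ is uncountable, then $\Lambda\geq\vp_\zeta(1)$.
\end{Pro}

\proo As $\gamma$ is a countable limit ordinal, $\aleph^\LL_{\nu_0}\geq\om_1$ for all large enough $\nu_0\in S$. Fix an infinite $\nu_0$ of this kind, and put
\[
\lambda=\om^{\nu_0+1},\qquad\xi_0=\vp_{\nu_0}(\om_1+1).
\]
By Lemma \ref{collapse} it suffices to prove that $\Lambda\geq\otp(D\cap\xi_0)$.

\medskip\noindent{\bf Step 1. The $\lambda$-good ordinals are unbounded in $\om_1$.}
The ordinal $\om_1$ is regular in $\LL$, so $\om_1=\aleph^\LL_{\beta+1}$ for some $\beta<\nu_0$. The transitive set $V_{\om+\beta}\cap\LL$ has size $\aleph_\beta$ in $\LL$. So for every $\nu<\om_1$ some subset of it carries a well ordering $W\in M$ of type $\nu$. Let $Y$ be the transitive closure of $\{W,\om\}$. Then $Y\subseteq V_\lambda$. Lemma \ref{good}, applied to the sentence ``$W$ is isomorphic to an ordinal'', gives a $\lambda$-good $s>\nu$.

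\medskip
A {\it chain} is a sequence $c=(\xi_0,\nu_1,\xi_1,\ldots,\nu_k,\xi_k)$, with $k\geq0$, satisfying two conditions. First, $\xi_0>\xi_1>\cdots>\xi_k$ are in $D$. Second, for $1\leq j\leq k$ the ordinal $\nu_j$ is in $S-\{0\}$, and some partial $\Sigma_1$ function $F_j$ sends $\nu_j$ to the term of $\xi_j$. The {\it value} of $c$ is
\begin{equation}\label{value}
v(c)=\om_1^{\xi_0}\cdot\nu_1+\om_1^{\xi_1}\cdot\nu_2+\cdots+\om_1^{\xi_{k-1}}\cdot\nu_k+\om_1^{\xi_k+1}.
\end{equation}

\noindent{\bf Step 2. For every chain $c$, some $\Pi^1_1$ set has degree $\vartheta_{\nu_0+2}(v(c))$.}
Let $I$ be the set of tuples $i=(\beta_0,\ldots,\beta_k)$ such that
\begin{itemize}
\item $\beta_0\leq\nu_0$, and $1\leq\beta_j\leq\nu_j$ for $1\leq j\leq k$;
\item for $1\leq j\leq k$, $F_j(\beta_j)$ is defined and is the term of an ordinal $e_j$;
\item $e_0>e_1>\cdots>e_k$, where $e_0=\vp_{\beta_0}(\om_1+1)$.
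\end{itemize}
The set $I$ is countable. It is $\Sigma_1$ because each $\nu_j+1$ is in $S$, and it contains $i^*=(\nu_0,\ldots,\nu_k)$. For $i\in I$, define $v_i$ by (\ref{value}) with $e_j,\beta_j$ in place of $\xi_j,\nu_j$.

We claim that $v_i<v(c)$ if $i\neq i^*$. Let $j$ be least with $\beta_j<\nu_j$. If $j=0$, then $e_0<\xi_0$, and $v_i\leq\om_1^{e_0+1}\leq\om_1^{\xi_0}<v(c)$. If $j\geq1$, the first $j-1$ summands of the two values agree, and $e_{j-1}=\xi_{j-1}$. The rest of $v_i$ is at most
\[
\om_1^{\xi_{j-1}}\cdot\beta_j+\om_1^{e_j+1}\leq\om_1^{\xi_{j-1}}\cdot\nu_j,
\]
which is smaller than the rest of $v(c)$. This proves the claim.

Put $\lambda_i=\om^{\beta_0+1}$ and $B_i=\Exp_{\beta_0+2}(\Omega(v_i))^d$. By Proposition \ref{normal}, the alphabet of $B_i$ and a code for it are $\Sigma_1$ functions of $i$. By the claim $\Omega(v_i)^d\leq_W\Omega(v(c))^d$. Since $\beta_0\leq\nu_0$, Lemma \ref{exp} gives a continuous reduction $h_i$ of $B_i$ to $B_{i^*}$.

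Apply Lemma \ref{coding} to this family, and let $P$ be the resulting $\Pi^1_1$ set. By Step 1 the index $i^*$ is active, so $B_{i^*}\leq_W P$. For the converse, let $g$ be equal to $h_i\circ p_i$ on each $Z_i$, and to a fixed word outside $B_{i^*}$ elsewhere. Then $P=g^{-1}(B_{i^*})$. The function $g$ is $\bS^0_{\lambda+3}$-measurable, because $I$ is countable and every $\lambda_i$ is at most $\lambda$. Now $\lambda+3+\om^{\nu_0+2}=\om^{\nu_0+2}$, so an $\om^{\nu_0+2}$-expansion is closed under inverse images by $g$. By Lemma \ref{exp}, $P\leq_W B_{i^*}$, and $P$ has the required degree.

\medskip\noindent{\bf Step 3. Counting the values.}
Let $J$ be the set of values of chains. The function $\vartheta_{\nu_0+2}$ is strictly increasing, so Step 2 and Theorem \ref{finkel} give $\Lambda\geq\otp(J)$. We show, by induction on the last entry $\xi_k$ of a chain $c$, that
\[
\otp(J\cap v(c))\geq\otp(D\cap\xi_k).
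\]
Let $\xi\in D\cap\xi_k$. By Lemma \ref{clock}(b) there is $\nu$ such that $c'=(c,\nu,\xi)$ is a chain. In passing from $c$ to $c'$, the last summand $\om_1^{\xi_k+1}$ is replaced by $\om_1^{\xi_k}\cdot\nu+\om_1^{\xi+1}$, which is smaller because $\nu$ is countable. So $v(c')<v(c)$, and
\[
\otp(J\cap v(c))>\otp(J\cap v(c'))\geq\otp(D\cap\xi).
\]
This holds for every $\xi\in D\cap\xi_k$, which completes the induction. The chain $(\xi_0)$ now gives $\otp(J)\geq\otp(D\cap\xi_0)$. \ep

\subsection{The Second Case}

Step 1 fails when $\LL$ has many cardinals below $\om_1$. In that situation the Borel rank of $P_e$ bounds the stage at which $P_e^\nu$ stops growing. The following lemma uses Stern's method \cite{ste}; see also \cite{kms,csw}. We include the proof.

\begin{Lem}\label{stern}
Let $\alpha$ be infinite, and suppose that $\mu=\aleph^\LL_{\alpha+3}$ is countable. If $P_e$ has Borel rank at most $\alpha$, then $P_e=P_e^\mu$.
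\end{Lem}

\proo Choose an infinite $\nu<\om_1$ with $\nu\geq\alpha$ and $P_e=P_e^\nu$. We force over $\mathbf V$ with $\Col(\om,\nu)$. If $g$ is generic, Shoenfield's theorem gives in $\LL[g]$ a code of height $\leq\alpha+1$ which denotes $P_e^\nu$ in $\mathbf V[g]$. Fix a name $\dot u\in\LL$ for it and a condition $p$ forcing this.

Call a pair $(q,\dot v)$, with $\dot v\in\LL$, {\it decided} if $q$ forces $\dot v$ to be a code over $\{0,1\}$, decides its height, and either forces it to be a particular atom or forces it not to be an atom. We may assume that $(p,\dot u)$ is decided. By recursion on the height we attach a code $T(q,\dot v)$ to each decided pair. In the first case it is the given atom. In the second case it is
\[
T(q,\dot v)=\{T(r,\dot w)\mid r\leq q,\ (r,\dot w)\text{ is decided, and }r\Vdash\dot w\in\dot v\}.
\]
The height of $T(q,\dot v)$ is at most the decided height. The statements forced in this definition are absolute between $\LL[g]$ and $\mathbf V[g]$, so $T(q,\dot v)\in\LL$.

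For $x\in2^\om$ in $\mathbf V$ we have
\[
x\in[T(q,\dot v)]\iff q\Vdash\check x\in[\dot v].
\]
This is clear for atoms. Otherwise, $q$ fails to force $\check x\in[\dot v]$ exactly when there is a decided pair $(r,\dot w)$, with $r\leq q$, such that $r$ forces both $\dot w\in\dot v$ and $\check x\in[\dot w]$. So the equivalence follows by induction.

Hence $u=T(p,\dot u)$ is a code for $P_e$ which belongs to $\LL$ and has height $\leq\alpha+1$. By induction and the GCH in $\LL$, there are in $\LL$ at most $\aleph_{\beta+1}$ codes over $\{0,1\}$ of height $\leq\beta$. So the transitive closure of $u$ has size at most $\kappa=\aleph^\LL_{\alpha+2}$ in $\LL$. As $\mu$ is countable, $\mathbf V$ contains a filter $h$ which is $\Col(\om,\kappa)$-generic over $\LL$. Some real $w\in\LL[h]$ codes $u$, and $P_e$ is then $\Delta^1_1(w)$. The ordinals recursive in $w$ are below $\om_1^{\LL[h]}=\mu$. Boundedness gives $P_e=P_e^\mu$. \ep

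\begin{Pro}\label{second}
If $\aleph^\LL_\gamma$ is countable, then $\Lambda=\eta$.
\end{Pro}

\proo Corollary \ref{gaps} gives $\Lambda\geq\eta$. For the converse, fix an infinite $\alpha\in S$. The sets of Borel rank $\leq\alpha$ form an initial segment of the hierarchy, and by Theorem \ref{ranks} these segments exhaust it. So it suffices to show that this segment has order type $<\eta$.

We have $\aleph^\LL_{\alpha+3}<\om_1$, since $\alpha+3<\gamma$. Being a cardinal of $\LL$ is a $\Pi_1$ property of countable ordinals. So $H$ contains an increasing sequence of $\alpha+4$ infinite cardinals of $\LL$, and thus an ordinal $\mu\geq\aleph^\LL_{\alpha+3}$. By Lemma \ref{stern}, the set of $e$ such that $P_e$ is Borel of rank $\leq\alpha$ is
\[
N=\{e\mid P_e=P_e^\mu\text{ and }P_e^\mu\text{ has Borel rank}\leq\alpha\}.
\]
By Lemmas \ref{transfer} and \ref{hull}(b), $N\in H$. For the same reason $H$ contains the relation on $N$ given by ``$P_e^\mu\leq_W P_{e'}^\mu$ or $P_e^\mu\leq_W(P_{e'}^\mu)^-$''. This is a prewellordering of a set of integers, so its length lies in $H\cap\om_1^\LL=\eta$. That length is the order type of the segment. \ep

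\begin{Cor}
If $\om_1^\LL=\om_1$, then $\Lambda=\vp_{\gamma^1_2}(1)$. In particular $\Lambda=\vp_{\delta^1_3}(1)$ if $\mathbf V=\LL$. If $\om_1$ is inaccessible in $\LL$, then $\Lambda=\eta$. The length $\Lambda$ exceeds the supremum $\gamma^1_2$ of the Borel ranks if and only if $\om_1^\LL=\om_1$.
\end{Cor}

\proo If $\om_1^\LL=\om_1$, the first case of Theorem \ref{main} holds and $\zeta=\gamma$. Under $\mathbf V=\LL$ we have $\gamma^1_2=\delta^1_3$ by \cite{kms}. If $\om_1$ is inaccessible in $\LL$, the second case holds. Finally, if $\om_1^\LL<\om_1$, then $\Lambda\leq\vp_\zeta(1)<\om_1^\LL<\gamma$. \ep

No large cardinal is needed for the second case to be consistent. By reflection, take $\kappa=\aleph^\LL_\kappa$ with $\LL_\kappa\prec_{\Sigma_2}\LL$, and force over $\LL$ with $\Col(\om,\kappa)$. In the extension $\LL_\kappa\subseteq M\prec_{\Sigma_1}\LL$, so $H\subseteq\LL_\kappa$. Hence $\aleph^\LL_\gamma\leq\kappa$ is countable.

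\section{Concluding Remarks}

We have computed the length of the Wadge hierarchy of Borel $\om$-context free languages and described the set of their Borel ranks. Automata enter the proofs only through Theorem \ref{finkel}. So Theorems \ref{ranks} and \ref{main} hold for every class of $\om$-languages having the same Wadge degrees as $\Sigma^1_1$. This includes the languages of real time one counter B\"uchi automata and of non deterministic B\"uchi Turing machines \cite{fin06}, and the infinitary rational relations \cite{fin08}.

One part of the problem raised in \cite{fin05} remains open. We know the order type of the set of Borel Wadge degrees of $\om$-CFL, and we know that these degrees come from $D$, but we do not have a criterion telling exactly which elements of $D$ occur.

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{al} A. Andretta and A. Louveau, Wadge degrees and pointclasses. Introduction to Part III, in {\it The Cabal Seminar, Volume II}, Lecture Notes in Logic 37, 2012, 3--23.

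\bibitem{bar} J. Barwise, {\it Admissible Sets and Structures}, Springer, 1975.

\bibitem{csw} M. Carl, P. Schlicht and P. Welch, Countable ranks at the first and second projective levels, arXiv:2207.08754.

\bibitem{cmm} R. Carroy, A. Medini and S. M\"uller, Constructing Wadge classes, {\it Bull. Symbolic Logic} 28 (2022); arXiv:1907.07612.

\bibitem{dup99} J. Duparc, The normal form of Borel sets. Part II: Borel sets of infinite rank, {\it C. R. Acad. Sci. Paris, S\'er. I} 328 (1999).

\bibitem{dup} J. Duparc, Wadge hierarchy and Veblen hierarchy. Part I: Borel sets of finite rank, {\it J. Symbolic Logic} 66 (2001), 56--86.

\bibitem{dupcf} J. Duparc, A hierarchy of deterministic context-free $\om$-languages, {\it Theoret. Comput. Sci.} 290 (2003), 1253--1300.

\bibitem{fin01} O. Finkel, Wadge hierarchy of omega context-free languages, {\it Theoret. Comput. Sci.} 269 (2001), 283--315.

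\bibitem{fin05} O. Finkel, On the length of the Wadge hierarchy of $\om$-context free languages, {\it J. Autom. Lang. Comb.} 10 (2005), 439--464; arXiv:0801.0534.

\bibitem{fin06} O. Finkel, Borel ranks and Wadge degrees of context free $\om$-languages, {\it Math. Structures Comput. Sci.} 16 (2006), 813--840; arXiv:0712.1359.

\bibitem{fin08} O. Finkel, Wadge degrees of infinitary rational relations, arXiv:0804.3266.

\bibitem{jech} T. Jech, {\it Set Theory}, third edition, Springer, 2003.

\bibitem{kec75} A. S. Kechris, The theory of countable analytical sets, {\it Trans. Amer. Math. Soc.} 202 (1975), 259--297.

\bibitem{kec} A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{kms} A. S. Kechris, D. Marker and R. L. Sami, $\Pi^1_1$ Borel sets, {\it J. Symbolic Logic} 54 (1989), 915--920.

\bibitem{km} T. Kihara and A. Montalb\'an, On the structure of the Wadge degrees of BQO-valued Borel functions, {\it Trans. Amer. Math. Soc.} 371 (2019); arXiv:1705.07802.

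\bibitem{lou} A. Louveau, A separation theorem for $\Sigma^1_1$ sets, {\it Trans. Amer. Math. Soc.} 260 (1980), 363--378.

\bibitem{mos} Y. N. Moschovakis, {\it Descriptive Set Theory}, second edition, Amer. Math. Soc., 2009.

\bibitem{sch} K. Sch\"utte, {\it Proof Theory}, Springer, 1977.

\bibitem{sta} L. Staiger, $\om$-Languages, in {\it Handbook of Formal Languages}, Volume 3, Springer, 1997, 339--387.

\bibitem{ste} J. Stern, On Lusin's restricted continuum problem, {\it Ann. of Math.} 120 (1984), 7--37.

\bibitem{wad} W. W. Wadge, {\it Reducibility and Determinateness on the Baire Space}, Ph.D. thesis, University of California, Berkeley, 1983.

\bibitem{wag} K. Wagner, On $\om$-regular sets, {\it Information and Control} 43 (1979), 123--177.

\end{thebibliography}
\end{footnotesize}

\end{document}
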